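\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Hl}{H^1_{\mathrm{loc}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{$R$-equivalence and the local converse problem for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local converse theorem is false for generic supercuspidal representations of the split $p$-adic groups of types $F_4$, $E_7$, $E_8$, and of spin groups, when $p$ is large. It fails even with all representations of the dual group and twists of all ranks. The obstruction is $R$-equivalence on maximal tori. For any split semisimple group and any character $\theta$ in general position of a tame elliptic torus $S$, the gamma factors determine $\theta$ exactly up to a character of $S(F)/R$.
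\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field. Chai's kernel formula (\cite{Ch1}) recovers a supercuspidal representation of $GL(n,F)$ from its Bessel function, and the Bessel function can in turn be recovered from twisted gamma factors. In this way Chai (\cite{Ch2}) proved Jacquet's conjecture that a generic representation is determined by its gamma factors twisted by $GL(m,F)$, $m\le n/2$. An independent proof is due to Jacquet and Liu (\cite{JL}), and the first theorem of this kind for general $n$ to Henniart (\cite{He}).

Bessel functions exist on every split group $G$, and Cai, Chai, Liu and Yang (\cite{CCLY}) recently showed that they represent the Bessel distributions. So they still determine generic representations. The question left is whether gamma factors do. This is known for $SO(2n+1)$ by Jiang and Soudry (\cite{JS}), and for $Sp(2n)$ by Zhang (\cite{Zh}). Matringe (\cite{Ma}) proved it on the level of Langlands parameters when the dual group $\hG$ is acceptable in the sense of Larsen, which includes $G_2$.

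The other exceptional groups are not acceptable (\cite{La}): some finite group has two homomorphisms to $\hG$ which are conjugate element by element, but not conjugate. This does not decide the question. The finite group has to be a quotient of the Weil group of the given field, and for supercuspidal representations the centralizers have to be finite. Chenevier and Gan (\cite{CG}) studied this problem for $\hG=\Spin(7)$.

We work with Kaletha's regular supercuspidal representations (\cite{Ka}), and take $p$ large in the sense of the Notations below. If $\pi$ is such a representation, with parameter $\phi$, put
\[
\gamma(s,\pi\times\tau,r,\psi)=\gamma(s,(r\circ\phi)\otimes\phi_\tau,\psi),
\]
where $r$ is an algebraic representation of $\hG$ and $\tau$ is a supercuspidal representation of $GL(m,F)$ with parameter $\phi_\tau$. Two representations, or two parameters, \emph{have the same gamma factors} if these functions agree for all $r$, all $m$ and all $\tau$.

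\begin{main}\label{A}
Let $G$ be one of the following split groups:
\begin{enumerate}
\item a group of type $F_4$, $E_7$ or $E_8$;
\item $\Spin(N)$ with $N\ge 6$, $N\neq 8$;
\item the adjoint group of type $E_6$, if $q\equiv 1\pmod 3$.
\end{enumerate}
Then $G(F)$ has infinitely many pairs of non-isomorphic supercuspidal representations which are generic for the same Whittaker datum and have the same gamma factors. No automorphism of $\hG$ carries the parameter of one member of a pair to that of the other. If $q\equiv3\pmod 4$, there are sets of $4$ such representations for $F_4$, and of $16$ for $E_8$.
\end{main}

In particular, preservation of gamma factors cannot characterize the local Langlands correspondence for these groups, even on generic supercuspidal representations.

Theorem \ref{A} comes from an exact converse theorem for all split semisimple groups. A character $\theta$ of a tame elliptic maximal torus $S(F)$ gives a parameter $\phi_\theta$. We ask that $\theta$ be \emph{in general position} (Definition \ref{gp}). The proportion of characters of depth at most $d$ with this property tends to $1$ as $d\to\infty$. Let $S(F)/R$ be the finite group of $R$-equivalence classes of $S(F)$.

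\begin{main}\label{B}
Let $\theta$ be in general position. As $c$ runs over the characters of $S(F)/R$, the parameters $\phi_{\theta c}$ are pairwise non-conjugate and have the same gamma factors. If $p>|\mathbb W|$, every parameter with these gamma factors is conjugate to one of them.
\end{main}

For unramified tori, general position is not needed.

\begin{main}\label{C}
Let $G$ be adjoint and $p>|\mathbb W|$. Let $\phi$ be a regular supercuspidal parameter which maps the inertia group into a torus. Then every parameter with the same gamma factors as $\phi$ is conjugate to $\phi$.
\end{main}

Homomorphisms which are only conjugate element by element were used by Blasius (\cite{Bl}) and Lapid (\cite{Lp}) to produce multiplicities for $SL(n)$. The cohomological description of $R$-equivalence, and the example of the biquadratic norm one torus, are due to Colliot-Th\'el\`ene and Sansuc (\cite{CS}).

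These results do not solve the converse problem completely. We leave open small $p$, the remaining cases of type $E_6$, and the exact answer for characters not in general position. Our gamma factors are those of the parameter, and we do not compare them with Langlands--Shahidi factors where the latter are defined.

Sections 2 and 3 collect facts about gamma factors and regular supercuspidal representations. Section 4 treats $R$-equivalence. Theorems \ref{B} and \ref{C} are proved in section 5, and Theorem \ref{A} in section 6.

\medskip
\textbf{Notations.}

$F$ is a finite extension of $\mathbb Q_p$, with ramification index $e$ and residue field of order $q$, and $\psi$ is a nontrivial character of $F$. We write $P_F\subset I_F\subset W_F$ for the wild inertia, inertia and Weil groups.

$G$ is a split semisimple group over $F$ with a fixed Whittaker datum. Its complex dual group $\hG$ has maximal torus $\hT$ and Weyl group $\mathbb W$. For $B\subset\hG$, let $Z(B)$ be the centralizer of $B$ in $\hG$. Throughout we assume
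\[
p\nmid|\mathbb W|,\qquad p\ge(2+e)n_G,
\]
where $n_G$ is the dimension of a faithful representation of $G$. The second condition is used only to pass from parameters to generic representations.

\section{Gamma factors}

A \emph{parameter} is a continuous homomorphism $\phi:W_F\to\hG$ with semisimple values.

\begin{lemma}\label{gamma}
Two parameters $\phi,\phi'$ have the same gamma factors if and only if $\phi(w)$ and $\phi'(w)$ are conjugate in $\hG$ for each $w\in W_F$. In that case they have the same kernel.
\end{lemma}

\begin{proof}
Characters of algebraic representations separate the semisimple classes of $\hG$. So the condition says that the semisimple representations $r\circ\phi$ and $r\circ\phi'$ are isomorphic for every $r$. This is clearly sufficient.

Conversely, let $V$ be a semisimple representation of $W_F$ and $\rho$ an irreducible one. The order at $s=0$ of
\[
\gamma(s,V\otimes\rho^\vee,\psi)=\epsilon(s,V\otimes\rho^\vee,\psi)\frac{L(1-s,V^\vee\otimes\rho)}{L(s,V\otimes\rho^\vee)}
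\]
is the multiplicity of $\rho$ in $V$ minus that of $\rho|\cdot|$. Let $m(\rho)$ be the difference of the multiplicities of $\rho$ in $r\circ\phi$ and $r\circ\phi'$. Equality of gamma factors gives $m(\rho)=m(\rho|\cdot|)$ for all $\rho$. Since $m$ has finite support, $m=0$.
\end{proof}

We will use two facts about $p$-groups.

\begin{lemma}\label{pgroup}
(1) A finite $p$-group is not a union of fewer than $p$ proper subgroups.

(2) Let $B\subset\hT$ be a finite $p$-group. If a subgroup $H\subset\mathbb W$ fixes $B$ pointwise, then $B\subset(\hT^H)^\circ$. The group $Z(B)$ is a Levi subgroup of $\hG$, whose roots are the roots trivial on $B$.

(3) If moreover $p>|\mathbb W|$, there is $b\in B$ with $Z(b)=Z(B)$.
\end{lemma}

\begin{proof}
Proper subgroups have index at least $p$, which gives (1).

The map $t\mapsto\prod_{h\in H}h(t)$ sends $\hT$ into $(\hT^H)^\circ$. On $B$ it is the bijection $b\mapsto b^{|H|}$. This proves the first claim in (2). Now let $H$ be the full pointwise stabilizer of $B$, and $T'=(\hT^H)^\circ$. Then $Z(T')\subset Z(B)$. The group $Z(B)$ is generated by $\hT$, by representatives of $H$, and by the root groups of the roots trivial on $B$. The reflection in such a root belongs to $H$, so the root is trivial on $T'$. Hence $Z(B)=Z(T')$, which is a Levi subgroup.

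There are fewer than $|\mathbb W|$ positive roots. By (1), some $b\in B$ is killed only by the roots trivial on $B$. Now (3) follows from (2).
\end{proof}

\begin{lemma}\label{wild}
Assume $p>|\mathbb W|$. Let $\phi,\phi'$ have the same gamma factors, and suppose $\phi(P_F)\subset\hT$. Then a conjugate of $\phi'$ agrees with $\phi$ on $P_F$.
\end{lemma}

\begin{proof}
By Lemma \ref{gamma}, both restrictions to $P_F$ factor through the same finite abelian $p$-group $\bar P$. By the theorem of Borel and Serre (\cite{BS}), a finite nilpotent subgroup of $\hG$ normalizes a maximal torus. As $p\nmid|\mathbb W|$, we may therefore assume $\phi'(P_F)\subset\hT$. Elements of $\hT$ which are conjugate in $\hG$ are conjugate under $\mathbb W$. So $\bar P$ is the union of the subgroups
\[
\{u\in\bar P:\phi'(u)=x(\phi(u))\},\qquad x\in\mathbb W.
\]
By Lemma \ref{pgroup}(1), one of them is $\bar P$.
\end{proof}

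\section{Regular supercuspidal representations}

Regular supercuspidal parameters are defined in \cite[\S5.2]{Ka}. We need only the following two facts about the definition.

$\bullet$ If $\phi$ is regular supercuspidal, then $Z(\phi(W_F))$ is finite and $Z(\phi(I_F))^\circ$ is a torus. In particular $\phi$ has finite image, because a power of Frobenius maps into $Z(\phi(W_F))$.

$\bullet$ If $Z(\phi(W_F))$ is finite, and $Z(\phi(P_F))$ is a maximal torus containing $\phi(P_F)$, then $\phi$ is regular supercuspidal.

\begin{proposition}[{\cite[\S3.7, \S5]{Ka}, \cite[\S4.4]{FKS}}]\label{packets}
To each conjugacy class of regular supercuspidal parameters is attached a finite packet of irreducible supercuspidal representations of $G(F)$. Packets of distinct classes are disjoint. Each packet has exactly one member which is generic for the given Whittaker datum.
\end{proposition}

Let $S\subset G$ be an elliptic maximal torus whose splitting field $E$ is tamely ramified, and put $\Gamma=\Gal(E/F)$. We identify $\hS$ with $\hT$. Then $\Gamma$ becomes a subgroup of $\mathbb W$ with $\hT^\Gamma$ finite. Conversely, every embedding of a tame Galois group in $\mathbb W$ with this property comes from such a torus (\cite{Gi,Ra}).

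Using tamely ramified $\chi$-data, extend the identification to an $L$-embedding $j:\hS\rtimes W_F\to\hG$ which is trivial on $P_F$ (\cite[\S5.2]{Ka}). By the Langlands correspondence for tori, a character $\theta$ of $S(F)$ is a class in $H^1(W_F,\hS)$. We choose a cocycle $a_\theta$ in this class and put
\[
\phi_\theta(w)=j(a_\theta(w),w),\qquad A=\phi_\theta(P_F).
\]
The element $\phi_\theta(w)$ normalizes $\hT$, and acts on it through the image of $w$ in $\Gamma$. The group $A$ is a $\Gamma$-stable finite $p$-subgroup of $\hT$. By class field theory, an element $\lambda\in X_*(S)=X^*(\hT)$ is trivial on $A$ if and only if $\theta\circ N_{E/F}\circ\lambda$ is trivial on $1+\mathfrak p_E$.

For $\sigma\in\Gamma$, let $N_\sigma$ denote the norm of the cyclic group $\langle\sigma\rangle$.

\begin{definition}\label{gp}
The character $\theta$ is in general position if, for each $\sigma\in\Gamma$ and each root $\alpha$ of $\hG$, the character $N_\sigma\alpha$ of $\hT$ is either zero or nontrivial on $A$.
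\end{definition}

\begin{lemma}\label{cent}
Let $\theta$ be in general position. Then $Z(A^\sigma)=Z((\hT^\sigma)^\circ)$ for every $\sigma\in\Gamma$. In particular $Z(A)=\hT$, and $\phi_\theta$ is regular supercuspidal. Every element of $p$-power order in $\phi_\theta(W_F)$ lies in $A$.
\end{lemma}

\begin{proof}
We have $(\hT^\sigma)^\circ=N_\sigma\hT$, and $A^\sigma=N_\sigma A$ since $p\nmid|\Gamma|$. So by Definition \ref{gp} the same roots are trivial on these two groups, and Lemma \ref{pgroup}(2) gives the first claim. For $\sigma=1$ it reads $Z(A)=\hT$. Thus $Z(\phi_\theta(W_F))=\hT^\Gamma$ is finite, and $\phi_\theta$ is regular supercuspidal.

Let $H=\phi_\theta(W_F)$. Since $p\nmid|\Gamma|$, the elements of $p$-power order in $H$ lie in $\hT$, and so form a normal subgroup $A'\supset A$. The commutator subgroup of $H/A$ lies in the image of $I_F/P_F$, so its order is prime to $p$. Hence $A'/A$ is central in $H/A$, and $\Gamma$ acts trivially on it. As $p\nmid|\Gamma|$, it follows that $A'=A\cdot (A')^\Gamma$. But $(A')^\Gamma\subset(\hT^\Gamma)^\circ=1$ by Lemma \ref{pgroup}(2).
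\end{proof}

\begin{lemma}\label{most}
Let $\Lambda$ be a finite set of nonzero elements of $X^*(\hT)$. Among the characters $\theta$ of depth at most $d$, the proportion for which every $\lambda\in\Lambda$ is nontrivial on $A$ tends to $1$ as $d\to\infty$.
\end{lemma}

\begin{proof}
For $\lambda\ne0$, the morphism $N_{E/F}\circ\lambda:\mathrm{Res}_{E/F}\mathbb G_m\to S$ is nontrivial. So the image $U_\lambda$ of $1+\mathfrak p_E$ is an infinite subgroup of the compact group $S(F)$. The proportion of characters of depth at most $d$ which are trivial on $U_\lambda$ is $[U_\lambda:U_\lambda\cap S(F)_{d+}]^{-1}$, and this tends to $0$.
\end{proof}

\section{$R$-equivalence}

Two points of $S(F)$ are $R$-equivalent if they can be joined by a chain of $F$-rational curves. We recall from \cite{CS} that there is an exact sequence of tori split by $E$,
\[
1\to Q\to P\to S\to1,
\]
in which $X^*(P)$ is a permutation module and $\widehat H^{-1}(H,X^*(Q))=0$ for every subgroup $H\subset\Gamma$. For any such sequence, $S(F)/R$ is the cokernel of $P(F)\to S(F)$.

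For a $\Gamma$-module $M$ put
\[
\Hl(\Gamma,M)=\ker\Big(H^1(\Gamma,M)\to\prod_{\sigma\in\Gamma}H^1(\langle\sigma\rangle,M)\Big).
\]
A cocycle $c$ represents a class in this group exactly when $c(\sigma)\in(1-\sigma)M$ for every $\sigma$. The following is a form of the duality in \cite{CS}, and we give the proof.

\begin{proposition}\label{R}
Inflation to $W_F$ identifies $\Hl(\Gamma,\hS)$ with the group of characters of $S(F)/R$.
\end{proposition}

\begin{proof}
The characters of $S(F)/R$ form the kernel of $H^1(W_F,\hS)\to H^1(W_F,\widehat P)$. By the exact sequence $1\to\hS\to\widehat P\to\widehat Q\to1$, this kernel is the cokernel of $\widehat P^\Gamma\to\widehat Q^\Gamma$. So inflation identifies it with
\[
K=\ker\big(H^1(\Gamma,\hS)\to H^1(\Gamma,\widehat P)\big).
\]

Let $H\subset\Gamma$ be cyclic. Then $\pi_0(\widehat Q^H)=H^1(H,X^*(Q))$, which vanishes by periodicity. So $\widehat P^H\to\widehat Q^H$ is onto, and $H^1(H,\hS)\to H^1(H,\widehat P)$ is injective. This shows $K\subset\Hl(\Gamma,\hS)$.

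By Shapiro's lemma, $H^1(\Gamma,\widehat P)$ is a sum of groups $\mathrm{Hom}(\Gamma_i,\C^\times)$ with $\Gamma_i\subset\Gamma$. A character which is trivial on all cyclic subgroups is trivial. So $\Hl(\Gamma,\widehat P)=0$, which gives the other inclusion.
\end{proof}

$\bullet$ The maximal tori of $PGL(n)$, $Sp(2n)$, $SO(n)$ and $G_2$ are rational varieties, so $S(F)/R=1$ for these groups.

\section{Converse theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\phi=\phi_\theta$. By Proposition \ref{R}, a character of $S(F)/R$ is represented by a cocycle $c:\Gamma\to\hT$ with class in $\Hl(\Gamma,\hT)$, and we may take $\phi_{\theta c}=c\phi$.

If $w\in W_F$ has image $\sigma$, write $c(\sigma)=t\,\sigma(t)^{-1}$ with $t\in\hT$. Then
\[
c(w)\phi(w)=t\phi(w)t^{-1}.
\]
By Lemma \ref{gamma}, $c\phi$ and $\phi$ have the same gamma factors.

All the $c\phi$ agree on $P_F$, because $E/F$ is tame. So an element conjugating $c\phi$ to $c'\phi$ lies in $Z(A)=\hT$, and then $c$ and $c'$ are cohomologous. This proves the first assertion.

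Now assume $p>|\mathbb W|$, and let $\phi'$ have the same gamma factors as $\phi$. By Lemma \ref{wild} we may assume $\phi'=\phi$ on $P_F$. Since $P_F$ is normal in $W_F$, the element
\[
c(w)=\phi'(w)\phi(w)^{-1}
\]
lies in $Z(A)=\hT$. Thus $c$ is a cocycle of $W_F$ with values in $\hS$, trivial on $P_F$. We claim that
\begin{equation}\label{claim}
c(w)\in(1-\sigma)\hT\quad\text{for every $w\in W_F$ with image $\sigma\in\Gamma$.}
\end{equation}

By Lemma \ref{cent}, the $p$-part of $\phi(w)$ lies in $A$. Multiplying $w$ by an element of $P_F$ changes neither $c(w)$ nor $\sigma$. So we may assume that $g=\phi(w)$ has order prime to $p$. The same then holds for its conjugate $g'=\phi'(w)$.

Put $L=Z((\hT^\sigma)^\circ)$. By Lemma \ref{cent} and Lemma \ref{pgroup}(3), there is $b\in A^\sigma$ with $Z(b)=L$. Both $g$ and $g'$ act on $\hT$ as $\sigma$, so they lie in $L$. Write $b=\phi(u)$ with $u\in P_F$. By Lemma \ref{gamma}, some $x\in\hG$ conjugates
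\[
\phi(wu)=gb\quad\text{to}\quad\phi'(wu)=g'b.
\]
The $p$-part of each of these elements is $b$. Hence $x\in Z(b)=L$ and $xgx^{-1}=g'$. So $c(w)=g'g^{-1}$ lies in $\hT\cap L_{\mathrm{der}}$, which is the subtorus generated by the coroots of $L$.

A root $\alpha$ of $L$ is trivial on $N_\sigma\hT$, so $N_\sigma\alpha=0$. Identifying roots with multiples of coroots by a $\mathbb W$-invariant form, we get $N_\sigma\alpha^\vee=0$. Therefore
\[
\hT\cap L_{\mathrm{der}}\subset(\ker N_\sigma)^\circ=(1-\sigma)\hT,
\]
and (\ref{claim}) follows.

Taking $\sigma=1$ in (\ref{claim}), we see that $c$ is trivial on $W_E$, so it is inflated from $\Gamma$. Then (\ref{claim}) says that its class lies in $\Hl(\Gamma,\hS)$. Proposition \ref{R} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $\phi(I_F)\subset\hT$. Then $\phi(I_F)=A\times\langle g\rangle$, where $A=\phi(P_F)$ and $g=\phi(w)$ has order prime to $p$, for some $w\in I_F$. By Lemma \ref{pgroup}, $L=Z(A)$ is a Levi subgroup, and $L=Z(b)$ for some $b\in A$. Since $\hG$ is simply connected, so is $L_{\mathrm{der}}$. By Steinberg's connectedness theorem the centralizer of $g$ in $L$, which is $Z(\phi(I_F))$, is connected. It is therefore a torus, and equals $\hT$.

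Let $\phi'$ have the same gamma factors. It factors through the same finite quotient of $W_F$, and by Lemma \ref{wild} we may assume $\phi'=\phi$ on $P_F$. As in the previous proof, an element conjugating $gb$ to $\phi'(w)b$ lies in $L$ and conjugates $g$ to $\phi'(w)$. So we may assume $\phi'=\phi$ on $I_F$.

Let $n$ and $n'$ be the images of a Frobenius element under $\phi$ and $\phi'$. Then $n$ normalizes $\hT$, and $n'n^{-1}\in Z(\phi(I_F))=\hT$. The group $\hT^n=Z(\phi(W_F))$ is finite, so $t\mapsto tnt^{-1}n^{-1}$ maps $\hT$ onto itself. Hence $\phi'$ is conjugate to $\phi$ under $\hT$.
\end{proof}

\section{Exceptional groups and spin groups}

It remains to find elliptic tori with $S(F)/R\neq1$. Let $X$ be the character lattice of a maximal torus of $G$, so that $\hT=X\otimes\C^\times$.

\begin{proposition}\label{tori}
For each group in Theorem \ref{A} there are a tame Galois extension $E/F$ and an embedding $\Gamma=\Gal(E/F)\subset\mathbb W$ with $X^\Gamma=0$ and $\Hl(\Gamma,\hT)\ne0$.
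\end{proposition}

\begin{proof}
In cases (1) and (2), let $E$ be the biquadratic extension of $F$, and let $\chi_1,\chi_2,\chi_3$ be the nontrivial characters of $\Gamma$. Put
\[
\Lambda_n=\Z^n+\Z(\tfrac12,\dots,\tfrac12).
\]
Let $J$ be $\Lambda_3$ with the action $\mathrm{diag}(\chi_1,\chi_2,\chi_3)$. The orbit of $(\frac12,\frac12,\frac12)$ generates $J$ and has sum zero, so $J\cong\Z[\Gamma]/\Z\sum_\sigma\sigma$. Hence for each subgroup $H\subset\Gamma$,
\[
H^1(H,J\otimes\C^\times)\cong H^2(H,\C^\times).
\]
This group has order $2$ for $H=\Gamma$, and vanishes for cyclic $H$. So $\Hl(\Gamma,\hT)\ne0$ whenever $J$ is a direct summand of $X$.

Divide the coordinates of $\R^n$ into three consecutive nonempty blocks, of sizes $(n_1,n_2,n_3)$, and let $\Gamma$ act on the $i$-th block by $\chi_i$. This action is faithful and has no nonzero fixed vector. Let $\iota:\R^3\to\R^n$ repeat the $i$-th coordinate $n_i$ times, and let $\kappa:\R^n\to\R^3$ take the last coordinate of each block. Both maps are equivariant, and
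\[
\kappa\iota=1,\qquad\iota(J)\subset\Lambda_n,\qquad\kappa(\Lambda_n)\subset J.
\]
In each case we check that $\Gamma$ acts through $\mathbb W$, that $\iota(J)\subset X$, and that $\kappa(X)\subset J$. Then $J$ is a direct summand of $X$.

\smallskip
\emph{$F_4$, and $\Spin(2n+1)$ with $n\ge3$.} Here $X=\Lambda_n$, with $n=4$ for $F_4$, and $\mathbb W$ contains all sign changes. Take the blocks $(n-2,1,1)$.

\smallskip
\emph{$\Spin(2n)$ with $n\ge3$, $n\ne4$.} Again $X=\Lambda_n$. Take $(n-2,1,1)$ if $n$ is odd, and $(n-4,2,2)$ if $n$ is even. A nontrivial element of $\Gamma$ changes the signs in exactly two blocks. So it changes an even number of signs, and lies in $\mathbb W$.

\smallskip
\emph{$E_8$.} Here $X$ is the lattice $X_8$ of vectors in $\Lambda_8$ with even coordinate sum, and $\mathbb W$ contains the even sign changes. Take $(4,2,2)$. The images under $\iota$ of the standard basis and of $(\frac12,\frac12,\frac12)$ have coordinate sums $4,2,2,4$. So $\iota(J)\subset X_8$.

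\smallskip
\emph{$E_7$.} Keep the last action. The root system $E_7$ consists of the roots of $E_8$ in the hyperplane $V=\{x_1=x_2\}$. The group $\Gamma$ preserves $V$ and acts faithfully on it. It acts through $\mathbb W$, since all automorphisms of $E_7$ lie in the Weyl group. The root lattice is $X_8\cap V$, which contains $\iota(J)$. The weight lattice is the orthogonal projection of $X_8$ to $V$. The projection changes only $x_1$ and $x_2$, so $\kappa$ maps the weight lattice into $J$. This covers both isogeny types.

\smallskip
\emph{Adjoint $E_6$, with $q\equiv1\pmod3$.} Let $E$ be generated by the cube roots of all elements of $F$, so that $\Gamma\cong(\Z/3)^2$. Let $\omega$ be a primitive complex cube root of unity. The root lattice is obtained by gluing three copies of the lattice $A_2=\Z[\omega]$:
\[
X=M+\Z\,\frac{(1,1,1)}{\sqrt{-3}},\qquad M=\Z[\omega]^3.
\]
Let generators $z$ and $y$ of $\Gamma$ act by multiplication by $\omega$ and by a cyclic permutation of the coordinates. These are isometries of $X$ of odd order. The group of isometries is $\mathbb W\times\{\pm1\}$, so they lie in $\mathbb W$. Also $X^z=0$.

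We have $X/M=\F_3$, and $M$ is induced from the $\langle z\rangle$-module $\Z[\omega]$. As $H^2(\langle z\rangle,\Z[\omega])=0$, Shapiro's lemma gives $H^2(H,M)=0$ for all $H\subset\Gamma$. So the maps
\[
H^1(H,\hT)\cong H^2(H,X)\longrightarrow H^2(H,\F_3)
\]
are injective. Let $\eta\in H^2(\Gamma,\F_3)$ be the cup product of two independent classes in $H^1(\Gamma,\F_3)$. It is nonzero, and its restriction to every cyclic subgroup vanishes. The obstruction to lifting $\eta$ to $H^2(\Gamma,X)$ lies in $H^3(\Gamma,M)$. By Shapiro's lemma, restriction to $\langle z\rangle$ is injective on this group, so the obstruction vanishes. By the injectivity above, the lift of $\eta$ is a nonzero element of $\Hl(\Gamma,\hT)$.
\end{proof}

\begin{proposition}\label{quat}
If $q\equiv3\pmod4$, one can choose $\Gamma$ in Proposition \ref{tori} so that $\Hl(\Gamma,\hT)$ has order $4$ for $F_4$, and order $16$ for $E_8$.
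\end{proposition}

\begin{proof}
In the quaternion group $\Gamma=\langle\mathbf i,\mathbf j\rangle$ we have $\mathbf j\,\mathbf i\,\mathbf j^{-1}=\mathbf i^q$. So $\Gamma$ is a tame Galois group over $F$. The root lattice of $F_4$ is the Hurwitz order $\mathcal H$, and that of $E_8$ is a free left $\mathcal H$-module of rank $2$. In both cases $\Gamma$ acts on the left by isometries, hence through $\mathbb W$. It is enough to treat $X=\mathcal H$.

No $\sigma\neq1$ fixes a nonzero vector, so $(1-\sigma)\hT=\hT$. Thus $\Hl(\Gamma,\hT)=H^1(\Gamma,\hT)$. By inflation and restriction for the center, this group is $H^1(\bar\Gamma,\mathcal H/2\mathcal H)$, where $\bar\Gamma=\Gamma/\{\pm1\}$.

Right multiplication by a unit of order $3$ makes $\mathcal H/2\mathcal H$ a plane over $\F_4$. The group $\bar\Gamma$ acts on it nontrivially, but trivially on the line $(1+\mathbf i)\mathcal H/2\mathcal H$ and on the quotient. So it is an extension of $\F_4$ by $\F_4$ with a nonzero class $\xi\in H^1(\bar\Gamma,\F_4)$. The ring $H^*(\bar\Gamma,\F_4)$ is a polynomial ring in two variables of degree one, so multiplication by $\xi$ is injective. The long exact sequence now gives
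\[
H^1(\bar\Gamma,\mathcal H/2\mathcal H)\cong H^1(\bar\Gamma,\F_4)/\F_4\xi,
\]
which has order $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $S$ be an elliptic maximal torus given by Proposition \ref{tori}, or by Proposition \ref{quat} for the last assertion. For each nontrivial automorphism $a$ of the root datum of $\hG$, choose $\lambda_a\in X^*(\hT)$ with $a\lambda_a\ne\lambda_a$. By Lemma \ref{most}, there are characters $\theta$ in general position, of arbitrarily large depth, for which every $a\lambda_a-\lambda_a$ is nontrivial on $A$.

Let $c$ run over the characters of $S(F)/R$. By Proposition \ref{R} their number is $|\Hl(\Gamma,\hT)|$. The parameters $\phi_{\theta c}$ agree on $P_F$, and are regular supercuspidal by Lemma \ref{cent}. By the first part of Theorem \ref{B}, they are pairwise non-conjugate and have the same gamma factors. By Proposition \ref{packets}, the generic members of their packets are pairwise non-isomorphic.

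Finally, suppose an automorphism of $\hG$ carries $\phi_{\theta c}$ to $\phi_{\theta c'}$. It fixes $A$ pointwise, so it preserves $Z(A)=\hT$. By the choice of $\theta$ it acts trivially on $\hT$. It is therefore inner, and $c=c'$.
\end{proof}

\end{document}
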